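\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ADDR}{\mathrm{ADDR}}

\title{Linear Simultaneous Communication Complexity of Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an optimal $\Omega(n)$ lower bound on linear simultaneous-message protocols for an explicit three-party function in the `Number on the Forehead' model. One input is a table of $n$ entries, and the other two are pointers of polylogarithmic length that jointly address one entry. With pointers of $O(\epsilon^{-1}\log n)$ bits the bound is $\Omega(n^{1-\epsilon})$. For explicit functions with short pointers, the best exponent known since the 1990s was $1/2$, even for linear protocols.

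The bounds hold over any field, for a suitable choice of the function. They also cover arbitrary messages with a linear referee, and smooth real messages with an arbitrary referee. For $k$ senders we raise the known exponent from $1/k$ to $1/(k-1)$. We do not obtain such bounds for unrestricted Boolean protocols.

The proof uses, as a black box, OpenAI's recent construction of prices for tensors placed in the Euclidean plane.
\end{abstract}

\section{Introduction}

In the `Number on the Forehead' model of Chandra, Furst and Lipton \cite{CFL83}, each player sees every input but its own. The simultaneous version of the model allows no interaction: each sender writes one message to a referee, who must then announce the answer. Its basic problem is \emph{addressing}. Alice sees a table $z$ of $n$ entries and a pointer $x$, Bob sees $z$ and a pointer $y$, and the referee sees only the two pointers. The goal is to output the entry of $z$ at an address $g(x,y)$.

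With interaction this is easy, since the referee can announce the address and Alice can reply with the entry. Methods that apply to interactive protocols, such as discrepancy \cite{BNS92}, therefore give at most $O(\log n)$. Simultaneous protocols for such functions were studied by Nisan and Wigderson \cite{NW93}, by Pudl\'ak, R\"odl and Sgall \cite{PRS97}, and by Babai, G\'al, Kimmel and Lokam \cite{BGKL03}, partly because of their connection with Valiant's approach to circuit lower bounds \cite{Val77}. These works prove lower bounds of $\Omega(\sqrt n)$. All of them count the distinct addresses in a grid of pointer pairs, and that argument stops at $\sqrt n$.

The obstacle persists for \emph{linear} protocols, whose messages are linear in the table and depend arbitrarily on the pointers. This class contains the surprising sublinear protocols for $g(x,y)=x+y$, of cost $o(n)$ over cyclic groups \cite{PRS97,Amb96} and $O(n^{0.73})$ over $\F_2^{\log n}$ \cite{BGKL03,AL00}. As observed in \cite{PRS97}, lower bounds for linear protocols amount to a form of rigidity for tensors. A random address map with $O(\log n)$-bit pointers is hard by counting. To our knowledge, no bound $n^{1/2+c}$ with constant $c>0$ has been published for an explicit function with pointers of polylogarithmic length.

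Recently, OpenAI \cite{OAI26} constructed new monotones, called \emph{prices}, for tensors whose factors are placed at points of the plane. Cao, Qi and Wang \cite{CQW26} used them to prove rigidity of the Walsh--Hadamard matrix, and Labib and Russo \cite{LR26} used them to bound approximate stabilizer rank. We show that prices determine the linear simultaneous complexity of an explicit addressing function up to a constant factor.

\subsection{Our Main Result}

Let $p$ be a prime and let $G$ be an $r\times m$ matrix over $\F_p$. For $x,y\in\F_p^m$, write $x*y$ for their coordinatewise product. Put $n=p^r$. For a table $z\in\F^{\F_p^r}$ over a field $\F$, define
\[
g_G(x,y)=G(x*y),\qquad \ADDR_G(x,y,z)=z_{g_G(x,y)} .
\]
Logarithms are binary and $\wt$ denotes Hamming weight. For $0<\epsilon\le1$, call $G$ \emph{$\epsilon$-spread} if
\begin{equation}\label{eq:spread}
\sum_{d\in\F_p^r\setminus\{0\}}2^{-\epsilon\,\wt(dG)/(7p)}\le\frac12 .
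\end{equation}
This holds whenever $G$ generates a code of sufficiently large distance.

\begin{theorem}\label{thm:intro}
Let $\F$ be a field of characteristic different from $p$, and let $G$ be $\epsilon$-spread. Every linear simultaneous protocol for $\ADDR_G$ over $\F$ has a message of at least $2^{-12}\,n^{1-\epsilon}$ field elements.
\end{theorem}

For Boolean tables and $\F_2$-linear messages one takes $p=3$. Explicit codes give $\epsilon$-spread matrices with $m=O_p(\epsilon^{-1}\log n)$. Taking $\epsilon=1/\log n$ gives a lower bound of $\Omega(n)$, which matches the cost of sending the whole table. As a concrete case, we get $\Omega(n)$ for the function
\[
z_{(\langle x^1,y^1\rangle,\ldots,\langle x^r,y^r\rangle)},
\]
where each block $x^j,y^j$ has $O_p(\log n\log\log n)$ coordinates.

The theorem concerns functions whose pointers are longer than their addresses. It does not apply to $g(x,y)=x+y$, and it does not yield the circuit lower bounds sought in \cite{Val77}.

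\subsection{Proof Overview}

We associate a tensor $E$ with the address map, place it on a thin rectangle, and estimate its price in two ways. The two pointers run along the left and right sides. The address is written at the midpoints of the top and bottom sides. The obvious way to build $E$ brings both pointers to the centre, computes the address there, and sends it up and down.

The first ingredient is a saving that comes from a protocol. A linear protocol splits $E$ into two tensors, one for each sender. In Alice's tensor, the address leaving the centre can be replaced for a while by an index into her message. This index can be decoded wherever $x$ is available, and $x$ is already travelling from the centre to the top left corner. Following $x$ is a detour, but in a rectangle of aspect ratio $\sqrt\epsilon$ the detour lengthens the route by only a factor $1+O(\epsilon)$. So messages much shorter than $n^{1-\epsilon}$ make $E$ cheaper than the obvious construction.

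The second ingredient shows that no such saving is possible. We give the entries of $E$ suitable phases and expand the constraint on the address in characters. One term is a product of Fourier matrices and a wire, and its price equals the cost of the obvious construction. In every other term many Fourier matrices cancel, so these terms are too cheap to make up the difference.

This expansion adapts the projector identity of Helsen, as presented by Labib and Russo \cite[Section 3]{LR26}, where the syndrome $G(x*y)$ also appears. The rectangle, and the idea of comparing routes for the terms of a sum, come from OpenAI's work as developed in \cite{CQW26}. The new step is to route a message index along a pointer. This is what makes the loss in the exponent as small as $\epsilon$.

\section{Preliminaries}

\subsection{Simultaneous Messages Model}

Let $g:X\times Y\to\Omega$ be a map of finite sets, with $|\Omega|=n$, and let $z\in\F^\Omega$. In a protocol of cost $s$, Alice sends $M_x(z)\in\F^s$ and Bob sends $M'_y(z)\in\F^s$. The referee must compute $z_{g(x,y)}$ from $x$, $y$ and the two messages. The protocol is \emph{linear} if all the maps $M_x$ and $M'_y$ are linear. The referee is unrestricted.

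More generally, with $k$ senders there are $k$ pointers. Sender $i$ sees the table and all pointers except the $i$th, and the referee sees all the pointers.

\subsection{Subspace Covers}

We identify linear forms in $z$ with vectors in $\F^\Omega$, so that the unit vector $e_u$ is the form $z\mapsto z_u$. An \emph{$s$-cover} of $g$ consists of subspaces $U_x,V_y\subseteq\F^\Omega$, each of dimension at most $s$, such that
\[
e_{g(x,y)}\in U_x+V_y\qquad\text{for all }x,y .
\]
Equivalently, the tensor $\sum_{x,y}e_x\otimes e_y\otimes e_{g(x,y)}$ is a sum of two tensors, the first with all $x$-slices of rank at most $s$ and the second with all $y$-slices of rank at most $s$.

\begin{lemma}\label{lem:cover}
A protocol of cost $s$ yields an $s$-cover in each of the following cases.
\begin{enumerate}
\item The protocol is linear.
\item The messages are arbitrary, and for each $(x,y)$ the referee applies a linear form to them.
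\item $\F=\mathbb R$ and the messages are continuously differentiable in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, let $U_x$ and $V_y$ be the spans of the forms sent. If $e_{g(x,y)}\notin U_x+V_y$, some table $z$ is annihilated by all these forms but has $z_{g(x,y)}\neq0$. The referee cannot distinguish it from the zero table.

In the second case, fix a linear projection from the space of functions $\F^\Omega\to\F$ onto the linear forms. Applying it to every message coordinate gives a linear protocol with the same referee.

In the third case, the Jacobian of $(M_x,M'_y)$ has locally constant rank on a dense open set. Choose $z_0$ in this set for all pairs $(x,y)$ at once. Near $z_0$, the fibre of $(M_x,M'_y)$ is a manifold whose tangent space is the kernel of the Jacobian. The coordinate $z_{g(x,y)}$ is constant on the fibre, so $e_{g(x,y)}$ lies in the row space of the Jacobian. Take $U_x$ and $V_y$ to be the row spaces of the Jacobians of $M_x$ and $M'_y$ at $z_0$.
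\end{proof}

The third case is the familiar linearization for smooth messages, which goes back to Abelson \cite{Abe80}. With $k$ senders, the same proofs place the required unit vector in a sum of $k$ subspaces of dimension at most $s$, the $i$th of which does not depend on the $i$th pointer.

To treat more senders we need a version with multiplicity. An \emph{$(s,R)$-cover} consists of subspaces $U_x,V_y\subseteq\F^\Omega\otimes\F^R$ of dimension at most $s$ such that
\[
e_{g(x,y)}\otimes\F^R\subseteq U_x+V_y\qquad\text{for all }x,y .
\]
Thus an $s$-cover is an $(s,1)$-cover. Covers remain covers when the field is extended, so from now on we work over the algebraic closure $\K$ of $\F$.

\subsection{Prices of Planar Tensors}

A \emph{placed tensor} consists of a finite set $\Lambda\subset\mathbb R^2$ of \emph{sites}, a finite-dimensional $\K$-space at each site, and an element of the tensor product of these spaces. We write $\ket{i}_A$ for a basis vector at site $A$. When two placed tensors are multiplied, factors at the same site are merged.

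Let $\delta(\Lambda)$ be half the perimeter of the convex hull of $\Lambda$. For a segment this is its length. A \emph{label} with $q$ values on $\Lambda$ is the tensor $\sum_{i=1}^q\bigotimes_{A\in\Lambda}\ket{i}_A$. A label on two sites is a \emph{wire}.

The following theorem is our only geometric input. It is due to OpenAI \cite{OAI26}, and we use it in the form stated in \cite[Theorem 2.1]{CQW26}. Both sources are recent preprints, and we do not reprove it.

\begin{theorem}[OpenAI]\label{thm:price}
Over every algebraically closed field $\K$, there is an assignment of a real price $P(T)$ to each nonzero placed tensor, with $P(0)=-\infty$, that has the following properties.
\begin{enumerate}
\item[(P1)] Applying a linear map at each site does not increase the price. Adding or deleting a site that carries a one-dimensional space does not change it.
\item[(P2)] $P(T\otimes T')=P(T)+P(T')$.
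\item[(P3)] If $T$ and $T'$ have the same sites $\Lambda$ and the same spaces, and $\delta=\delta(\Lambda)>0$, then
\[
2^{P(T+T')/\delta}\le2^{P(T)/\delta}+2^{P(T')/\delta}.
\]
\item[(P4)] A label with $q$ values on $\Lambda$ has price $\delta(\Lambda)\log q$.
\item[(P5)] Let $A,A'$ be the left corners and $B,B'$ the right corners of a rectangle of height $L$ and width $W$. If $F$ is the character table of an abelian group whose order $q$ is invertible in $\K$, then
\[
P\Big(\sum_{i,j}F_{ij}\ket{i}_A\ket{i}_{A'}\ket{j}_B\ket{j}_{B'}\Big)=\big(L+\sqrt{L^2+W^2}\big)\log q .
\]
\end{enumerate}
\end{theorem}

In \cite{CQW26}, the quantity $2^{P/\delta}$ is stated to be additive on direct sums. Property (P3) follows because a sum is a local image of the direct sum. By (P1), invertible local maps preserve the price, and so does multiplication by a nonzero scalar.

\section{The Price Method}

We first recall the classical bound, stated for covers.

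\begin{lemma}[Folklore]
If $g$ is injective on $X'\times Y'$, where $|X'|=|Y'|=t$, then every $s$-cover of $g$ has $s\ge t/2$.
\end{lemma}

\begin{proof}
The space $\sum_{x\in X'}U_x+\sum_{y\in Y'}V_y$ has dimension at most $2ts$ and contains $t^2$ distinct unit vectors.
\end{proof}

Injectivity forces $t\le\sqrt n$, so this argument cannot go further. We replace the dimension count by a price.

Fix $0<\epsilon\le1$ and put $w=\sqrt\epsilon$ and $D=\sqrt{1+\epsilon}$. We use the six sites
\[
\begin{array}{lll}
A=(-w,1),\quad & C=(0,1),\quad & B=(w,1),\\
A'=(-w,-1),\quad & C'=(0,-1),\quad & B'=(w,-1).
\end{array}
\]
Their convex hull has half-perimeter $\delta=2+2w$. Each corner is at distance $D$ from the origin $O$.

Let $g:X\times Y\to\Omega$ with $|X|=|Y|=M$, and let $R\ge1$. For any weight function $\theta:X\times Y\to\K$, define
\begin{equation}\label{eq:E}
E_\theta=\sum_{x,y}\ \sum_{a\in[R]}\theta(x,y)\,
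\ket{x}_A\ket{x}_{A'}\ket{y}_B\ket{y}_{B'}\ket{g(x,y),a}_C\ket{g(x,y),a}_{C'} .
\end{equation}
Also put
\begin{equation}\label{eq:Pi}
\Pi=(2+2D)\log M+2\log(nR).
\end{equation}
This is the cost of bringing $x$ and $y$ to $O$ and sending the pair $(g(x,y),a)$ from there to $C$ and $C'$. The next lemma shows that a small cover does better.

\begin{lemma}[Cover--Price Lemma]\label{lem:upper}
If $g$ has an $(s,R)$-cover, then for every $\theta$,
\[
P(E_\theta)\le\Pi-\Big(1-\frac D2\Big)\log(nR)+\frac D2\log s+\delta .
\]
\end{lemma}

\begin{proof}
Choose spanning vectors $u_{x,1},\ldots,u_{x,s}$ of $U_x$ and $v_{y,1},\ldots,v_{y,s}$ of $V_y$. There are scalars such that
\[
\ket{g(x,y),a}=\sum_{i=1}^s\alpha_i(x,y,a)\,u_{x,i}+\sum_{i=1}^s\beta_i(x,y,a)\,v_{y,i}.
\]
Substitute this into \eqref{eq:E} at the site $C$ only. This gives $E_\theta=E^U+E^V$, where $E^U$ contains the first sum and $E^V$ the second.

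To build $E^U$, let $Q=(-w/2,1/2)$, the midpoint of $OA$. Both $|OQ|$ and $|QC|$ equal $D/2$. Take the product of the following five labels, whose prices are given by (P4).
\[
\begin{array}{lll}
\text{label} & \text{sites} & \text{price}\\ \hline
x\in X & A,A',O,Q & (1+D)\log M\\
y\in Y & B,B',O & (1+D)\log M\\
(u,a)\in\Omega\times[R]\qquad & C',O & \log(nR)\\
i\in[s] & O,Q & (D/2)\log s\\
h\in\Omega\times[R] & Q,C\qquad\qquad & (D/2)\log(nR)
\end{array}
\]
In the first row, $Q$ lies on a side of the triangle $AA'O$, so it adds nothing to the price.

At $O$ apply the linear functional
\[
\ket{x,y,(u,a),i}\longmapsto\mathbf 1[u=g(x,y)]\;\theta(x,y)\,\alpha_i(x,y,a).
\]
At $Q$ apply the functional that sends $\ket{x,i,h}$ to the $h$th coordinate of $u_{x,i}$. Summing over $h$ leaves the vector $u_{x,i}$ at $C$. Summing over $u$ and $i$ then leaves exactly $E^U$. The sites $O$ and $Q$ now carry one-dimensional spaces and can be deleted. By (P1) and (P2),
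\[
P(E^U)\le\Pi-\Big(1-\frac D2\Big)\log(nR)+\frac D2\log s .
\]
The mirror image of this construction, which uses the midpoint of $OB$, gives the same bound for $E^V$. By (P3), the price of the sum exceeds this common bound by at most $\delta$.
\end{proof}

It therefore suffices to find one weight function $\theta$ for which $P(E_\theta)$ is close to $\Pi$. The weights play no part in the communication problem, so they need not be explicit.

\section{Generating Functions With High Price}

\subsection{Addressing Schemes}

We now take $X=Y=\F_p^m$, $\Omega=\F_p^r$ and $g=g_G$. Thus $M=p^m$ and $n=p^r$. We first record two explicit families that satisfy \eqref{eq:spread}.

\begin{lemma}\label{lem:codes}
Fix a prime $p$. For every $r\ge1$ and $0<\epsilon\le1$, the following matrices are $\epsilon$-spread.
\begin{enumerate}
\item The matrix $G$ for which $g_G(x,y)=(\langle x^j,y^j\rangle)_{j\le r}$, where $x$ and $y$ are cut into $r$ blocks of length $b=\lceil7p\,\epsilon^{-1}\log(3pr)\rceil$.
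\item A matrix with $m=O_p(\epsilon^{-1}r)$ columns that can be constructed in time polynomial in $r/\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\wt(dG)=b\,\wt(d)$, so the sum in \eqref{eq:spread} equals
\[
\big(1+(p-1)2^{-\epsilon b/(7p)}\big)^r-1\le\Big(1+\frac1{3r}\Big)^r-1<\frac12 .
\]
In the second case, start from an explicit linear code over $\F_p$ of dimension $r$, length $O_p(r)$ and distance $\Omega_p(r)$, such as a Justesen code \cite{Jus72}. Repeat each coordinate $O_p(1/\epsilon)$ times, so that the distance is at least $7p\,\epsilon^{-1}\log(2n)$. The sum in \eqref{eq:spread} then has fewer than $n$ terms, each at most $1/(2n)$.
\end{proof}

\subsection{Distance and Price}

Assume that $\K$ has characteristic different from $p$, and fix a primitive $p$th root of unity $\omega\in\K$.

\begin{lemma}[Distance--Price Lemma]\label{lem:lower}
If $G$ is $\epsilon$-spread, then there is a weight function $\theta$ such that, for $g=g_G$ and every $R\ge1$,
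\[
P(E_\theta)\ge\Pi-\delta .
\]
\end{lemma}

\begin{proof}
We take $\theta(x,y)=\omega^{\langle\lambda,\,x*y\rangle}$, for a vector $\lambda\in(\F_p\setminus\{0\})^m$ to be chosen. For $d\in\F_p^r$, define
\[
T_d=\sum_{x,y,u,a}\omega^{\langle\lambda+dG,\;x*y\rangle-\langle d,u\rangle}\,
\ket{x}_A\ket{x}_{A'}\ket{y}_B\ket{y}_{B'}\ket{u,a}_C\ket{u,a}_{C'},
\]
where $u$ ranges over all of $\F_p^r$ and $a$ over $[R]$. Orthogonality of characters gives
\[
\sum_{d}\omega^{\langle d,\;G(x*y)-u\rangle}=n\cdot\mathbf 1[u=g_G(x,y)].
\]
Hence $\sum_dT_d=nE_\theta$, that is,
\begin{equation}\label{eq:identity}
T_0=nE_\theta-\sum_{d\neq0}T_d .
\end{equation}
The scalar $n=p^r$ is nonzero in $\K$.

Let $\zeta(d)$ be the number of zero coordinates of $\lambda+dG$. In particular $\zeta(0)=0$. We use two claims, which are proved in the next subsection.

\begin{claim}\label{cl:price}
For every $d$, we have $P(T_d)=\Pi-2(D-1)\,\zeta(d)\log p$.
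\end{claim}

\begin{claim}\label{cl:lambda}
There is a choice of $\lambda$ for which $\sum_{d\ne0}2^{-\epsilon\,\zeta(d)/5}\le1/2$.
\end{claim}

Fix $\lambda$ as in Claim~\ref{cl:lambda}. Since $w\le1$ and $D\le\sqrt2$,
\[
\frac{2(D-1)}{\delta}=\frac{\epsilon}{(1+D)(1+w)}\ge\frac\epsilon5 .
\]
By Claim~\ref{cl:price} we have $P(T_0)=\Pi$, and, as $\log p\ge1$,
\[
2^{P(T_d)/\delta}\le2^{\Pi/\delta}\,2^{-\epsilon\,\zeta(d)/5}.
\]
Applying (P3) repeatedly to \eqref{eq:identity} yields
\[
2^{\Pi/\delta}\le2^{P(E_\theta)/\delta}+\sum_{d\neq0}2^{P(T_d)/\delta}
\le2^{P(E_\theta)/\delta}+\frac12\,2^{\Pi/\delta}.
\]
Therefore $2^{P(E_\theta)/\delta}\ge2^{\Pi/\delta-1}$, as required.
\end{proof}

\begin{remark}
For $p=2$ the only choice is $\lambda=(1,\ldots,1)$, and then $\zeta(d)=\wt(dG)$. In this case \eqref{eq:identity} is a diagonal form of the projector identity in \cite[Lemma 5]{LR26}.
\end{remark}

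\subsection{Proofs of Claims}

\begin{proof}[Proof of Claim~\ref{cl:price}]
An invertible diagonal map at $C$ removes the factor $\omega^{-\langle d,u\rangle}$. What remains is a product of $m+1$ tensors. One is a wire with $nR$ values between $C$ and $C'$, which has price $2\log(nR)$. The others are
\[
\sum_{\xi,\eta\in\F_p}\omega^{c_j\xi\eta}\,\ket{\xi}_A\ket{\xi}_{A'}\ket{\eta}_B\ket{\eta}_{B'},
\qquad c_j=(\lambda+dG)_j,\quad j\in[m].
\]
If $c_j\neq0$, the matrix $(\omega^{c_j\xi\eta})$ is the character table of $\mathbb Z/p\mathbb Z$. Our rectangle has height $2$ and width $2w$, so (P5) gives the price $(2+2D)\log p$. If $c_j=0$, the tensor is a product of two wires of length $2$, and its price is $4\log p$. This is smaller by $2(D-1)\log p$. Adding the prices by (P2) and comparing with \eqref{eq:Pi} proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:lambda}]
Choose the coordinates of $\lambda$ independently and uniformly from $\F_p\setminus\{0\}$. If $(dG)_j=0$, the $j$th coordinate of $\lambda+dG$ is never zero. Otherwise it is zero with probability $1/(p-1)$. Using $1-2^{-t}\ge t/2$ for $0\le t\le1$, we get
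\begin{align*}
\mathbb E\,2^{-\epsilon\,\zeta(d)/5}
&=\Big(1-\frac{1-2^{-\epsilon/5}}{p-1}\Big)^{\wt(dG)}\\
&\le\exp\Big(-\frac{\epsilon\,\wt(dG)}{10(p-1)}\Big)
\le2^{-\epsilon\,\wt(dG)/(7p)} .
\end{align*}
The last step uses $10\ln2<7$. By \eqref{eq:spread}, the expectation of the sum over $d\ne0$ is at most $1/2$. Some $\lambda$ attains a value no larger than the expectation.
\end{proof}

\section{The Main Result}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\F$ have characteristic different from $p$, and let $G$ be $\epsilon$-spread. Every $(s,R)$-cover of $g_G$ over $\F$ satisfies
\[
s\ge2^{-12}(nR)^{1-\epsilon}.
\]
In particular, every protocol for $\ADDR_G$ of one of the three kinds in Lemma~\ref{lem:cover} has cost at least $2^{-12}n^{1-\epsilon}$.
\end{theorem}

\begin{proof}
Extend the cover to $\K$ and take the weight function given by Lemma~\ref{lem:lower}. Together with Lemma~\ref{lem:upper}, this gives
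\[
\Pi-\delta\le\Pi-\Big(1-\frac D2\Big)\log(nR)+\frac D2\log s+\delta .
\]
Rearranging,
\[
\log s\ge\Big(\frac2D-1\Big)\log(nR)-\frac{4\delta}{D}.
\]
Now $1/D=(1+\epsilon)^{-1/2}\ge1-\epsilon/2$, so the coefficient of $\log(nR)$ is at least $1-\epsilon$. Also
\[
\frac{4\delta}{D}=\frac{8(1+w)}{\sqrt{1+w^2}}\le8\sqrt2<12 .
\]
This proves the bound on covers. The statement about protocols, and with it Theorem~\ref{thm:intro}, follows from Lemma~\ref{lem:cover} with $R=1$.
\end{proof}

\subsection{Short Pointers Force Linear Communication}

Given the field $\F$, take $p=3$ if its characteristic is two and $p=2$ otherwise. All implicit constants below are then absolute.

\begin{corollary}\label{cor:explicit}
For $n=p^r$ there are explicit addressing functions with the following lower bounds, valid for all three kinds of protocols in Lemma~\ref{lem:cover}.
\begin{enumerate}
\item $\Omega(n^{1-\epsilon})$, with pointers of $O(\epsilon^{-1}\log n)$ bits, for any $0<\epsilon\le1$.
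\item $\Omega(n)$, with pointers of $O(\log^2n)$ bits.
\item $\Omega(n)$, with an address consisting of $r$ inner products modulo $p$ and pointers of $O(\log^2n\log\log n)$ bits.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:codes}. For the last two parts take $\epsilon=1/\log n$, so that $n^{1-\epsilon}=n/2$.
\end{proof}

For constant $\epsilon$, the first part gives an explicit tensor of format $M\times M\times n$, with $M$ polynomial in $n$. In every splitting of it into two tensors, some $x$-slice of the first or some $y$-slice of the second has rank $\Omega(n^{1-\epsilon})$. No slice can have rank above $n$.

Randomness helps by at most a factor proportional to the pointer length.

\begin{corollary}
Let $\F$ be finite, let $G$ be as in Theorem~\ref{thm:main}, and put $\ell=\lceil\log M\rceil$. Every public-coin linear protocol for $\ADDR_G$ with error at most $1/3$ on each input has cost at least $2^{-14}n^{1-\epsilon}/\ell$.
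\end{corollary}

\begin{proof}
Let the cost be $s$. Fix the coins and a pair $(x,y)$, and suppose that $e_{g(x,y)}$ is outside the span of the forms sent. For a uniform table, the required entry is then uniform given the messages, so the referee succeeds with probability at most $1/2$. Hence, for each pair, $e_{g(x,y)}$ lies in the span with probability at least $1/3$ over the coins.

Take $4\ell$ independent coin strings. Since $M^2(2/3)^{4\ell}<1$, some choice of them serves every pair. Summing the corresponding subspaces gives a $4\ell s$-cover, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{More Players}

With $k$ senders, the counting argument gives $\Omega(n^{1/k}/k)$ \cite{BGKL03}. We improve the exponent by applying that argument to only $k-2$ of the senders and applying Theorem~\ref{thm:main} to the other two.

Let $k\ge3$ and $n_0=p^r$. The pointers are $x,y\in\F_p^m$ and $a_1,\ldots,a_{k-2}\in[n_0]$. The table has $n=n_0^{k-1}$ entries, and the required one has address
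\[
\big(g_G(x,y),a_1,\ldots,a_{k-2}\big).
\]

\begin{corollary}
Let $\F$ have characteristic different from $p$, and let $G$ be $\epsilon$-spread. Every linear simultaneous protocol for this function has cost at least
\[
\frac{n^{1/(k-1)-\epsilon}}{2^{13}\,k}.
\]
In particular, for fixed $p$, pointers of $O(\log^2n)$ bits suffice for a lower bound of $\Omega(n^{1/(k-1)}/k)$.
\end{corollary}

\begin{proof}
Let $s$ be the cost. We may assume $s\le n_0/(2k)$, since otherwise the bound holds. Put $R=n_0^{k-2}$ and write $a=(a_1,\ldots,a_{k-2})$. Work over $\K$, and identify the space of linear forms with $\K^{\F_p^r}\otimes\K^R$.

Let $U_x$ be the span, over all $a$, of the forms sent by the sender who misses $y$. Define $V_y$ in the same way for the sender who misses $x$. These spaces have dimension at most $Rs$.

Let $W_{xy}$ be the span, over all $a$, of the forms sent by the other $k-2$ senders. For fixed $(x,y)$, each of them has only $R/n_0$ possible views of the pointers. Thus
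\[
\dim W_{xy}\le(k-2)Rs/n_0\le R/2 .
\]
Correctness of the protocol gives
\[
e_{g_G(x,y)}\otimes\K^R\subseteq U_x+V_y+W_{xy}.
\]
The image of the left side modulo $U_x+V_y$ therefore has dimension at most $R/2$. So there is a subspace $J_{xy}\subseteq\K^R$ of dimension at least $R/2$ such that
\[
e_{g_G(x,y)}\otimes J_{xy}\subseteq U_x+V_y .
\]

For each pair $(x,y)$, the linear maps $L:\K^R\to\K^R$ with $J_{xy}+LJ_{xy}=\K^R$ form a nonempty Zariski open set. There are finitely many pairs and $\K$ is infinite, so one map $L$ works for all of them. The spaces
\[
U_x+(I\otimes L)U_x,\qquad V_y+(I\otimes L)V_y
\]
then form a $(2Rs,R)$-cover of $g_G$. Since $n_0R=n$, Theorem~\ref{thm:main} gives $2Rs\ge2^{-12}n^{1-\epsilon}$. That is, $s\ge2^{-13}n_0\,n^{-\epsilon}$, which proves the first assertion. For the second, take $\epsilon=1/\log n$ and use the second part of Lemma~\ref{lem:codes}.
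\end{proof}

\end{document}
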